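\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm e}
\newcommand{\URG}{\mathrm{URG}}
\newcommand{\IRG}{\mathrm{IRG}}

\begin{document}
\title{Contiguity of power-law uniform random graphs and inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the uniform random simple graph with i.i.d.\ power-law degrees, with any exponent $\tau>2$, is contiguous to a rank-1 inhomogeneous random graph with random weights if and only if its degree distribution is mixed Poisson. In that case no algorithm tells the two models apart with vanishing error, and every property that holds with high probability in one model does so in the other. For given Poisson parameters we find the likelihood ratio, which asymptotically depends only on the number of edges. The weights are small independent perturbations of the Poisson parameters. The perturbations can be deterministic for $\tau>1+\sqrt2$, and must be random for $\tau<1+\sqrt2$.
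\end{abstract}

\section{Introduction}
Two families of random graphs serve as null models for networks with power-law degrees. The uniform random graph is drawn uniformly from all simple graphs with a given degree sequence. In a rank-1 inhomogeneous random graph, vertices carry weights, and each pair is joined independently with probability $f(u)$, where $u$ is the rescaled product of the two weights. Independence makes the second family much easier to study. This matters most for degree exponents $\tau\in(2,3)$, where the configuration model is almost never simple~\cite{janson2009} and the usual route to uniform random graphs is closed. It is therefore natural to ask to what extent the second family can replace the first.

For the common choices $f(u)=\min(u,1)$ and $f(u)=1-\me^{-u}$, it cannot. Building on the triangle counts of~\cite{ghss}, Stegehuis~\cite{stegehuis} gave a linear-time algorithm that separates these models from uniform random graphs through a subgraph on six vertices. She also observed that her results on subgraph counts do not separate the third common choice, $f(u)=u/(1+u)$. Indeed, when $\tau>2$, boundedly many edges of a uniform random graph between vertices of large degree behave asymptotically as in that model~\cite{gaoohapkin}. This leaves open whether a finer or a global statistic sees a difference.

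The model with $f(u)=u/(1+u)$ is uniform given its degrees~\cite{britton}, so the question concerns the joint law of all $n$ degrees. For the Erd\H os--R\'enyi graph, this law is close to that of suitably conditioned independent variables. This was conjectured by McKay and Wormald~\cite{mw}, and the proof was completed by Liebenau and Wormald~\cite{lw} through asymptotic enumeration. For i.i.d.\ power-law degrees, the enumeration formula of Gao and Wormald~\cite{gw} requires $\tau>1+\sqrt3$. Other comparisons of the two families use the cut metric~\cite{cds,mehrdad}, which is much weaker than total variation and is suited to growing average degrees. Janson~\cite{janson2010} gave criteria for contiguity among different inhomogeneous random graphs.

In this paper, we compare the two families on the level of the entire graph, for all $\tau>2$. We show that a uniform random graph with independent Poisson or mixed Poisson degrees is contiguous to an inhomogeneous random graph with $f(u)=u/(1+u)$ and suitable weights. The main obstacle is that degrees in an inhomogeneous random graph are less dispersed than Poisson variables, because a vertex can connect to a hub only once. For small $\tau$ this deficit is detectable. We compensate for it by adding noise to the weights. The number of moments of the noise that have to be prescribed grows as $\tau$ approaches 2, and the key point is that the prescribed values always belong to a probability distribution.

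We define the models below and state our results in Section~\ref{sec:main}. Sections~\ref{sec:proof}--\ref{sec:others} contain the proofs.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and w.h.p.\ for `with probability tending to one'. Two sequences of random graphs are \emph{contiguous} if the same sequences of events hold w.h.p.\ for both. The $i$th unit vector is $e_i$, and $(k,a_{-i})$ is the vector $a$ with its $i$th entry replaced by $k$. With $L$ as below, $\tO(g)$ is a quantity of absolute value at most $C(\log L)^Cg$ for a constant $C$. All estimates are for large $n$, and are uniform over the vertices involved.

\paragraph{Uniform random graphs.}
Let $w_1,\dots,w_n\ge0$, possibly depending on $n$, and let $L=\sum_iw_i$. To construct $\URG(w)$, draw independent Poisson variables with means $w_i$, condition them to be graphical, and choose a simple graph with these degrees uniformly. As in~\cite{gaoohapkin}, let $J$ be the sum of the $\lceil\max_iw_i\rceil$ largest entries of $w$.

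\begin{assumption}[Weights]\label{ass}
There are constants $C_0$ and $\delta\in(0,1)$ such that, for all large $n$,
\[
n\le L(\log L)^{C_0}\qquad\text{and}\qquad J\le L^{1-\delta}.
\]
\end{assumption}

If $L=\Theta(n)$ and $\sum_iw_i^{1+\eta}=O(n)$ for some $\eta>0$, then $\max_iw_i=O(n^{1/(1+\eta)})$, and H\"older's inequality gives
\begin{equation}\label{eq:J}
J=O\big(n^{1-\eta^2/(1+\eta)^2}\big).
\end{equation}
Thus, the assumption covers all power laws with $\tau>2$. It also allows growing average degrees, such as $w_i=n^\alpha$ with $\alpha\in(0,1)$.

\paragraph{Inhomogeneous random graphs.}
Given weights $x_1,\dots,x_n\geq 0$, the graph $\IRG(x)$ contains each edge $ij$ independently with probability
\begin{equation}\label{eq:p}
p_{ij}=\frac{x_ix_j}{L+x_ix_j}.
\end{equation}
When $x$ is random, we first draw $x$ and then the graph, and only the graph is observed. Multiplying all weights by $\sum_ix_i/L$ gives the same graph in the usual normalization, where $L$ is replaced by the sum of the new weights.

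\section{Main results}\label{sec:main}
Our first theorem computes the likelihood ratio of the two models. For a graph $G$ on $[n]$, let $Z(G)=(2|E(G)|-L)/\sqrt L$.

\begin{theorem}[Poisson degrees]\label{thm:main}
Under Assumption~\ref{ass}, there are independent random weights $x_1,\dots,x_n$ with $|x_i-w_i|\le L^{-\delta/4}w_i$ for all $i$, such that
\begin{equation}\label{eq:LR}
\frac{\Prob(\IRG(x)=G)}{\Prob(\URG(w)=G)}-\frac1{\sqrt2}\,\me^{Z(G)^2/4}\longrightarrow0
\end{equation}
in probability, when $G$ is drawn from either model. The two models are contiguous, and their total variation distance tends to that between $N(0,1)$ and $N(0,2)$, which is $0.166\ldots$
\end{theorem}

Thus, the only asymptotic difference between the models is that the limiting variance of the number of edges is twice as large in $\IRG(x)$.

\subsection{Independent and identically distributed degrees}
Let $D$ be a nonnegative integer random variable. Let $\URG_n(D)$ be the uniform random graph whose degrees are $n$ independent copies of $D$, conditioned to be graphical. If $D$ is always odd, we take $n$ even. Recall that $D$ is \emph{mixed Poisson} if $\Prob(D=k)=\E[W^k\me^{-W}/k!]$ for some random variable $W\ge0$.

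\begin{theorem}[I.i.d.\ degrees]\label{thm:iid}
Suppose that $\E D>0$ and $\E D^{1+\eta}<\infty$ for some $\eta>0$.
\begin{enumerate}[(i)]
\item Let $D$ be mixed Poisson, let $W_1,W_2,\dots$ be independent copies of $W$, and let $L=\sum_{i\le n}W_i$. There are $\gamma>0$ and random weights with $|x_i-W_i|\le n^{-\gamma}W_i$ for all $i$, such that $\URG_n(D)$ and $\IRG(x)$ are contiguous. Their total variation distance is at most $0.167$ for large $n$.
\item Let $D$ not be mixed Poisson. For all random weights $x_i\ge0$ and every nondecreasing $f$, the inhomogeneous random graph with connection probabilities $f(x_ix_j)$ is at total variation distance $1-o(1)$ from $\URG_n(D)$.
\end{enumerate}
\end{theorem}

In case (i), an algorithm that receives one of the two graphs, chosen by a fair coin, names the right model with probability below $0.59$, whatever its running time.

\paragraph{Transferring results.}
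Suppose that, for almost every $(W_i)$, a property holds w.h.p.\ in $\IRG(x)$ for all deterministic weights with $x_i=(1+o(1))W_i$ uniformly in $i$. By Theorem~\ref{thm:iid}(i), it then holds w.h.p.\ in $\URG_n(D)$, and hence in the uniform random graph with a typical realization of the degrees. The property need not be monotone or local. Results on~\eqref{eq:p} are commonly stated under conditions on the empirical weight distribution that such a perturbation does not affect. The results on components and doubly logarithmic distances in~\cite{hofstad} are examples.

\paragraph{Exact power laws.}
Besides Poisson variables with a Pareto parameter, Theorem~\ref{thm:iid}(i) covers $\Prob(D=k)\propto(k+c)^{-\tau}$, $k\ge0$, for all $c>0$ and $\tau>2$. Indeed,
\[
(k+c)^{-\tau}=\int_0^\infty\frac{w^k\me^{-w}}{k!}\varphi_c(w)\,dw,\qquad
\varphi_c(w)=\frac1{\Gamma(\tau)}\int_0^\infty t^{\tau-1}\me^{(1-c)t-(\me^t-1)w}\,dt.
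\]
For the law $k^{-\tau}/\zeta(\tau)$ on $k\ge1$, truncate the integral defining $\varphi_0$ at $t=2\log n$, and let the $w_i$ form a Poisson process of intensity $n\varphi_0/\zeta(\tau)$. It has $O(n\log^\tau n)$ points, and Assumption~\ref{ass} holds w.h.p., as in~\eqref{eq:J}. The truncation removes $o(1)$ vertices of positive degree in expectation. Hence the uniform random graph with this degree law and a Poisson$(n)$ number of vertices is contiguous, as an unlabeled graph, to $\IRG(x)$ with its isolated vertices deleted.

\subsection{When the weights must be random}
The noise in Theorem~\ref{thm:main} cannot be dispensed with in general.

\begin{theorem}[Threshold at $1+\sqrt2$]\label{thm:threshold}
Let $\tau\in(2,3)$ and $w_i=\Theta((n/i)^{1/(\tau-1)})$ uniformly in $i$.
\begin{enumerate}[(i)]
\item If $\tau>1+\sqrt2$, then Theorem~\ref{thm:main} holds with deterministic weights $x$.
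\item If $\tau<1+\sqrt2$, then the total variation distance between $\URG(w)$ and $\IRG(x)$ tends to one for all deterministic weights with $x_i=\Theta(w_i)$ uniformly in $i$.
\end{enumerate}
\end{theorem}

\paragraph{Scope of the results.}
The degrees in our theorems are random. This is unavoidable, as $\IRG(x)$ produces any one prescribed degree sequence with vanishing probability. The weights in Theorem~\ref{thm:iid}(i) are uniformly close to an i.i.d.\ sequence, but we do not claim that they can be taken i.i.d. We also do not treat the boundary case $\tau=1+\sqrt2$ of Theorem~\ref{thm:threshold}.

\paragraph{Organization of the proofs.}
Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from Proposition~\ref{prop}, which describes how the number of graphs changes with the degrees. Section~\ref{sec:switch} proves this proposition by iterating a switching identity. Section~\ref{sec:others} proves Theorems~\ref{thm:iid} and~\ref{thm:threshold}, and Appendix~\ref{app} proves two general lemmas.

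\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Vertices with $w_i=0$ are isolated in both models, so we assume that all $w_i>0$. We put $\eps=L^{-\delta/3}$. The letter $m$ denotes the sum of the entries of the vector under consideration.

\subsection{Reduction to the degree sequence}
For a vector $d$ of nonnegative integers with even sum, let $N(d)$ be the number of simple graphs with degrees $d$, and let
\[
\sigma(d)=\frac{N(d)\prod_id_i!}{(m-1)!!}
\]
be the probability that the configuration model is simple. Let $\mathsf Q$ be the law of independent Poisson variables with means $w_i$.

Write $x_i=w_i\me^{\xi_i}$ and $H(\xi)=\sum_{i<j}\log(1+x_ix_j/L)$. Given $\xi$, a graph with degrees $d$ has probability $\me^{-H(\xi)}L^{-m/2}\prod_ix_i^{d_i}$ in $\IRG(x)$. Both models are therefore uniform given their degrees, and it suffices to compare degree sequences.

We will choose finitely supported probability measures $\nu_i$, and at first draw $\xi$ from
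\begin{equation}\label{eq:prior}
\Pi(\xi)\propto\me^{H(\xi)}\prod_i\me^{-w_i\xi_i}\nu_i(\xi_i).
\end{equation}
The degree sequence of $\IRG(x)$ then has law
\begin{equation}\label{eq:mixture}
\mathsf P(d)\propto\mathsf Q(d)\,\frac{(m-1)!!}{L^{m/2}}\,\sigma(d)\prod_i\mu_i(d_i),\qquad
\mu_i(k)=\int\me^{(k-w_i)\xi}\,\nu_i(d\xi).
\end{equation}
We will show that $\sigma$ is close to a product over the vertices, and then choose the $\nu_i$ to cancel its factors.

\subsection{Separating the degrees}
For $a\in\mathbb C^n$, put $\bar a_v=1+|a_v|$ and $\pi_{uv}=\min(1,\bar a_u\bar a_v/L)$. We call $a$ \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $|m-L|\le L/2$ and $\sum_v|a_v|\le2L$;
\item $|m+a_ua_v|\ge(L+|a_ua_v|)/4$ for all $u\ne v$;
\item $\sum_v\bar a_v\pi_{uv}\le\eps L$ for all $u$.
\end{enumerate}
The term $v=u$ in (A3), together with $\sqrt L\le\eps L$, shows that $\bar a_u\le\eps L$. Define
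\[
b_{iu}(a)=\frac{a_u}{m+a_ia_u},\qquad\beta_i(a)^2=\sum_{u\ne i}|b_{iu}(a)|^2.
\]
By (A2), $b_{iu}=O(\pi_{iu}/\bar a_i)$. Since $\pi_{iu}/\bar a_i\le\bar a_u/L$,
\begin{equation}\label{eq:beta}
\beta_i(a)^2=O\Big(\frac1{\bar a_iL}\sum_u\bar a_u\pi_{iu}\Big).
\end{equation}

\begin{proposition}[Changing one degree]\label{prop}
Every admissible $d\in\mathbb Z_{\ge0}^n$ with even sum is graphical. There is a real function $\psi_0$ on the admissible vectors in $\mathbb Z^n_{\ge0}$ that equals $\log\sigma$ when the sum is even, and there are functions $\Phi_i$, holomorphic near the admissible vectors and real at real vectors, such that at admissible vectors
\begin{enumerate}[(i)]
\item $\psi_0(d+e_i)-\psi_0(d)=-\Phi_i(d)+\tO(\eps/L)$;
\item $\Phi_i=\tO(\eps)$, and $\partial_j\Phi_i=\tO((\eps+\pi_{ij})/L)$ for $j\ne i$;
\item $\partial_i\Phi_i=\sum_{u\ne i}b_{iu}^2+\tO(\eps\beta_i^2+1/L)$.
\end{enumerate}
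\end{proposition}

Part (ii) says that different degrees interact weakly. The next lemma turns this into a factorization. It is a second-order concentration bound in the spirit of~\cite{bgs}, and is proved in Appendix~\ref{app}. For a function on a product of finite sets of reals, $\nabla_i$ denotes the difference quotient between consecutive values of coordinate $i$.

\begin{lemma}[Weak interactions]\label{lem:weak}
Let $X_1,\dots,X_n$ be independent, where $X_i$ takes at most $L$ real values and $\Prob(|X_i-y_i|\ge t)\le4\me^{-t^2/(3\ell_i^2)}$ for some $y_i$, some $\ell_i>0$ and all $t\geq0$. Let $U$ satisfy $|\nabla_i\nabla_jU|\le c_{ij}$ for $i\ne j$, where $c_{ij}>0$ and
\[
\sum_{i\ne j}\ell_i^2\ell_j^2c_{ij}^2\le L^{-\delta/2}.
\]
Put $\chi=U(X)-\sum_iU_i(X_i)$. Then $\me^{\chi-\E\chi}\to1$ in $\mathcal L^p$ for every $p<\infty$, in each of the following cases:
\begin{enumerate}[(i)]
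\item $U_i(k)=\E U(k,X_{-i})$;
\item $U_i(k)=U(k,z_{-i})$, where $z$ is any fixed point of a certain set that contains $X$ w.h.p.
\end{enumerate}
\end{lemma}

To apply the lemma, define
\[
\ell_i^2=w_i+\log^2L,\qquad I_i=\{z\ge0:|z-w_i|\le w_i/2+\log^2L\}.
\]
On $I_i$, the numbers $1+z$ and $\ell_i^2$ agree up to a factor $\tO(1)$. By Assumption~\ref{ass},
\begin{equation}\label{eq:ell}
\sum_v\ell_v^2=\tO(L),\qquad\max_v\ell_v^2=\tO(L^{1-\delta}),\qquad
\sum_v\ell_v^2\min\Big(1,\frac{\ell_u^2\ell_v^2}L\Big)=\tO(L^{1-\delta}).
\end{equation}
For the last bound, note that the minima are at most one and sum to $\tO(\ell_u^2)$. The left-hand side is thus at most the sum of the $\tO(\lceil\max_iw_i\rceil)$ largest $\ell_v^2$. It follows that every $a\in\prod_iI_i$ with $|m-L|\le L/2$ is admissible and, by~\eqref{eq:beta}, satisfies
\begin{equation}\label{eq:betabox}
\beta_i(a)^2+1/L=\tO(L^{-\delta}/\ell_i^2).
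\end{equation}

Let $\mathcal B$ be the set of integer points of $\prod_iI_i$, and let $X$ have law $\mathsf Q(\,\cdot\mid\mathcal B)$. By Bernstein's inequality, $\mathsf Q(\mathcal B)\to1$, and the independent variables $X_i$ satisfy the tail bound of Lemma~\ref{lem:weak} with $y_i=w_i$.

We need a version of $\psi_0$ on all of $\mathcal B$. Any two points of $\mathcal B\cap\{|m-L|\le L/2\}$ are joined within this set by at most $3L$ unit steps. By Proposition~\ref{prop}, there is therefore a number $c_0$ with $\psi_0-c_0=\tO(\eps L)$ on this set. Fix a smooth function $\phi$ that equals one on $[0.8,1.2]$ and vanishes outside $[0.7,1.3]$, and put
\[
\psi(d)=\phi(m/L)(\psi_0(d)-c_0),\qquad d\in\mathcal B.
\]
The first and second differences of $\phi(m/L)$ are $O(1/L)$ and $O(1/L^2)$. The product rule and Proposition~\ref{prop}(i) and (ii) give, for $i\ne j$,
\[
\nabla_i\nabla_j\psi=\tO\Big(\frac{\eps+\min(1,\ell_i^2\ell_j^2/L)}L\Big).
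\]
With these bounds, the sum in Lemma~\ref{lem:weak} is $\tO(\eps^2+L^{-\delta})$ by~\eqref{eq:ell}. Hence we may fix $d^*\in\mathcal B$ with $|\sum_vd_v^*-L|\le L/10$ such that
\begin{equation}\label{eq:chi}
\psi_i(k)=\psi(k,d^*_{-i})\quad\text{and}\quad\chi=\psi(X)-\sum_i\psi_i(X_i)
\quad\text{satisfy}\quad\me^{\chi-\E\chi}\to1
\end{equation}
in every $\mathcal L^p$.

\subsection{Choosing the weights}
In view of~\eqref{eq:mixture}, we want $\me^{-\psi_i}$ to be nearly the Laplace transform of a positive measure. Proposition~\ref{prop}(iii) will show that the cumulants required for this are close to those of a weighted sum of exponential variables. The next lemma, proved in Appendix~\ref{app}, shows that being close is enough.

\begin{lemma}[Matching cumulants]\label{lem:moment}
For every $R\ge2$ there are $A,\kappa>0$ with the following property. Let $Y=\sum_uq_u(1-E_u)$ be a finite sum, where the $E_u$ are independent standard exponential variables and $\sum_uq_u^2=1$. Every vector within distance $\kappa$ of the first $R$ cumulants of $Y$ consists of the first $R$ cumulants of a random variable that takes finitely many values, all in $[-A,A]$.
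\end{lemma}

\begin{lemma}[Cancelling the factors]\label{lem:cancel}
There are finitely supported probability measures $\nu_i$ with the following properties. The support of $\nu_i$ consists of points of size $\tO(\eps)$ and lies in an interval of length $\rho_i=\tO(L^{-\delta/2}/\ell_i)$. Moreover, $\lambda_i=\me^{\psi_i}\mu_i$ satisfies
\begin{equation}\label{eq:lambda}
\prod_i\frac{\lambda_i(X_i)}{\E\lambda_i(X_i)}\to1\qquad\text{in every }\mathcal L^p.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$. Write $w=w_i$, $\ell=\ell_i$ and $F(z)=\Phi_i(z,d^*_{-i})$. Let $m$, $b_u$ and $\beta$ be the values of $m$, $b_{iu}$ and $\beta_i$ at the vector $(w,d^*_{-i})$. By~\eqref{eq:betabox}, $\beta\ell=\tO(L^{-\delta/2})$. For integers $k\in I_i$, let $\theta_i(k)=\log\lambda_i(k)-\log\lambda_i(\lfloor w\rfloor)$. The cutoff $\phi$ equals one at $(k,d^*_{-i})$, so Proposition~\ref{prop}(i) gives
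\begin{equation}\label{eq:theta}
\theta_i(k+1)-\theta_i(k)=\log\frac{\mu_i(k+1)}{\mu_i(k)}-F(k)+\tO(\eps/L).
\end{equation}
We call $\{z\in I_i:|z-w|\le\ell\log L\}$ the \emph{window}.

\medskip\noindent\emph{Step 1: the case $\beta^2\le L^{-1+\delta/4}$.}
Let $\nu_i$ be the point mass at $F(w)$. In the window, $b_u|z-w|\le\beta|z-w|=o(1)$, so $b_{iu}(z,d^*_{-i})=(1+o(1))b_u$. Proposition~\ref{prop}(iii) gives $F'=\tO(\beta^2+1/L)$ there. Hence, in the window,
\begin{equation}\label{eq:small}
\theta_i(k+1)-\theta_i(k)=\tO\big(\ell(\beta^2+1/L)\big).
\end{equation}

\medskip\noindent\emph{Step 2: the case $\beta^2>L^{-1+\delta/4}$.}
Put $q_u=b_u/\beta$, so that $\sum_uq_u^2=1$. Let $z=w+y/\beta$, where $y$ is complex and $|y|\le1/10$. We first check that $(z,d^*_{-i})$ is admissible. Condition (A1) holds because $|z-w|\le\sqrt L$. Next,
\begin{equation}\label{eq:den}
(m+z-w)+zd_u^*=(m+wd_u^*)(1+q_uy+o(1)).
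\end{equation}
Since $|z-w|d_u^*\le(m+wd_u^*)/10$, we also have $L+|z|d_u^*\le2(m+wd_u^*)$, and (A2) follows. For (A3), the term of vertex $i$ is at most $1+w+\sqrt L$ in each sum. In the sum belonging to vertex $i$, replacing $w$ by $z$ increases the other terms by at most
\[
\frac1{\beta L}\sum_{u\ne i:\ (1+w)(1+d_u^*)\le L}(1+d_u^*)^2
=O\Big(\frac{n+L^2\beta^2}{\beta L}\Big)=O(L\beta)=\tO(L^{1-\delta/2}).
\]
Here we used that $d_u^*\le3Lb_u$ for these $u$. Together with~\eqref{eq:ell}, this proves (A3).

Now define
\[
g(y)=\frac{F(w+y/\beta)-F(w)}\beta,\qquad
K(y)=\sum_{u\ne i}\big(q_uy-\log(1+q_uy)\big).
\]
Then $K(y)=\log\E\me^{yY}$, with $Y$ as in Lemma~\ref{lem:moment}. By Proposition~\ref{prop}(iii) and~\eqref{eq:den}, uniformly on $|y|\le1/10$,
\[
g'(y)=\sum_{u\ne i}\frac{q_u^2}{(1+q_uy)^2}+o(1)=K''(y)+o(1).
\]
As $g(0)=K'(0)=0$, the function $g$ is uniformly bounded, and $g-K'=o(1)$ on this disc.

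Let $R=\lceil3/\delta\rceil$, and let $g_R$ be the Taylor polynomial of $g$ of degree $R-1$. Let $K_R$ be the polynomial of degree at most $R$ determined by
\[
K_R(0)=0,\qquad K_R(y+\beta)-K_R(y)=\beta g_R(y).
\]
The coefficients of $K_R'-g_R$ are $O(\beta)$. By Cauchy's estimates, the coefficients of $K_R$ are therefore within $o(1)$ of the corresponding Taylor coefficients of $K$. Lemma~\ref{lem:moment} provides a finitely supported variable $Y'\in[-A,A]$ with $\log\E\me^{yY'}=K_R(y)+O(|y|^{R+1})$ in a fixed neighborhood of zero.

Let $\nu_i$ be the law of $F(w)+\beta Y'$. For $k$ in the window, $y=\beta(k-w)=\tO(L^{-\delta/2})$, and
\[
\log\frac{\mu_i(k+1)}{\mu_i(k)}=F(w)+\beta g_R(y)+\tO(L^{-R\delta/2})=F(k)+\tO(L^{-3/2}).
\]
Thus, the increments~\eqref{eq:theta} are $\tO(1/L)$ in the window.

\medskip\noindent\emph{Step 3: multiplying the factors.}
In both cases the support of $\nu_i$ is as claimed, and the increments of $\theta_i$ in the window are $\tO(\ell L^{-1+\delta/4})$. Let $t_i$ be the maximum of $|\theta_i|$ over the window. By~\eqref{eq:ell},
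\begin{equation}\label{eq:ti}
\sum_it_i^2=\tO\Big(L^{-2+\delta/2}\sum_i\ell_i^4\Big)=\tO(L^{-\delta/2}).
\end{equation}

On all of $I_i$, we have $0\le(\log\mu_i)''\le\rho_i^2$, and $F'=\tO(L^{-\delta}/\ell^2)$ by~\eqref{eq:betabox}. Consecutive increments of $\theta_i$ thus differ by $\tO(L^{-\delta}/\ell^2)$. Hence $\theta_i(k)=o((k-w)^2/\ell^2)$ outside the window. For fixed $p\ge0$, the tail bound for $X_i$ shows that these $k$ contribute at most $4L\me^{-(\log L)^2/4}$ to $\E\me^{p\theta_i(X_i)}$. Consequently,
\[
\log\E\me^{p\theta_i(X_i)}-p\log\E\me^{\theta_i(X_i)}=O(t_i^2+L^{-2}).
\]
Summing over $i$ shows that every moment of the product in~\eqref{eq:lambda} tends to one. This implies~\eqref{eq:lambda}.
\end{proof}

\subsection{The likelihood ratio}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the measures $\nu_i$ of Lemma~\ref{lem:cancel}, and draw $\xi$ from~\eqref{eq:prior}. Since $\xi_i=\tO(\eps)$, we have $|x_i-w_i|\le L^{-\delta/4}w_i$.

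Let $\mathcal D$ be the set of $d\in\mathcal B$ with $m$ even and $|m-L|\le L/10$. For every $\xi$ in the support of $\Pi$, the expected degree of vertex $i$ is
\[
\frac{x_i}L\sum_{j\ne i}x_j(1-p_{ij})=(1+o(1))w_i,
\]
by~\eqref{eq:ell}. Bernstein's inequality, applied to each degree and to the number of edges, gives $\mathsf P(\mathcal D)\to1$. All elements of $\mathcal D$ are graphical by Proposition~\ref{prop}. Both $\mathcal D$ and the set of all sequences with even sum have $\mathsf Q$-probability $1/2+o(1)$. Therefore, the degree sequence of $\URG(w)$ has law $(2+o(1))\mathsf Q$ on $\mathcal D$, and lies in $\mathcal D$ w.h.p.

Let $I(m)=m\log(m/L)-m+L$. By Stirling's formula, $(m-1)!!L^{-m/2}$ is proportional to $(1+o(1))\me^{I(m)/2}$, uniformly on $\mathcal D$. Combining~\eqref{eq:mixture}, \eqref{eq:chi} and~\eqref{eq:lambda}, we find a number $c_n$ such that
\begin{equation}\label{eq:final}
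\mathsf P(d)=c_n\mathsf Q(d)\,\me^{I(m)/2}\Lambda(d)\quad(d\in\mathcal D),\qquad
\sum_{d\in\mathcal D}\mathsf Q(d)|\Lambda(d)-1|^3\to0.
\end{equation}
Under $\mathsf Q$, the sum $m$ is Poisson with mean $L$. For $|m-L|\le L/10$, its point probabilities are $O(L^{-1/2}\me^{-I(m)})$, and $I(m)\ge(m-L)^2/(3L)$. Hence $\sum_{\mathcal D}\mathsf Q(d)\me^{3I(m)/4}=O(1)$. Furthermore, $Z=(m-L)/\sqrt L$ is asymptotically standard normal given $\mathcal D$, and $I(m)=Z^2/2+o(1)$ for bounded $Z$. H\"older's inequality and uniform integrability give
\[
\sum_{d\in\mathcal D}\mathsf Q(d)\me^{I(m)/2}\Lambda(d)\to\frac12\int_{\mathbb R}\me^{z^2/4}\,\frac{\me^{-z^2/2}}{\sqrt{2\pi}}\,dz=\frac1{\sqrt2}.
\]
Thus $c_n\to\sqrt2$, and~\eqref{eq:final} proves~\eqref{eq:LR} for $G$ drawn from $\URG(w)$.

We next make the weights independent. By Brouwer's fixed point theorem, there is a product measure $\Pi'=\prod_i\nu_i'$ such that, for all $i$,
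\[
\nu_i'(y)\propto\nu_i(y)\exp\big(-w_iy+\E_{\Pi'}H(y,\xi_{-i})\big).
\]
It has the same support as $\Pi$. The density of $\Pi$ with respect to $\Pi'$ is proportional to $\me^\chi$, with $\chi$ as in Lemma~\ref{lem:weak}(i) for $U=H$. We apply that lemma with $\rho_i$ in place of $\ell_i$. We have $|\partial_i\partial_jH|\le2w_iw_j/L$ and $w_i\rho_i^2=\tO(L^{-\delta})$, so
\[
\sum_{i\ne j}\rho_i^2\rho_j^2(2w_iw_j/L)^2=\tO(L^{-2\delta}).
\]
Hence $\Pi$ and $\Pi'$ are at total variation distance $o(1)$. Replacing $\Pi$ by $\Pi'$ changes the likelihood ratio by $o(1)$ in mean under $\URG(w)$, which preserves~\eqref{eq:LR}.

Finally, under $\URG(w)$ the likelihood ratio converges in distribution to the likelihood ratio of $N(0,2)$ with respect to $N(0,1)$. This limit is positive and has mean one. Contiguity follows from Le Cam's first lemma, and the total variation distances converge. By contiguity, \eqref{eq:LR} also holds under $\IRG(x)$.
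\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec:switch}
We use the switching from which Gao and Ohapkin~\cite{gaoohapkin} derived first-order edge probabilities. The idea of iterating such identities to gain precision is taken from Liebenau and Wormald~\cite{lw} and Gao~\cite{gao}. Here we regard the iterates as rational functions of the degrees and estimate their derivatives, without computing the iterates themselves.

\subsection{A switching identity}
Add three auxiliary vertices $o,o',o''$, at which admissible vectors have entry zero. A \emph{state} $s=(a,F)$ consists of a complex vector $a$ and a set $F$ of vertex pairs. We only use states for which $|F|$ and the $\ell_1$-distance from $a$ to an admissible vector are bounded by a constant, on which implicit constants may depend. For these states, (A1)--(A3) hold with different constants.

The pair $uv$ is \emph{closed} if $u=v$ or $uv\in F$, and \emph{open} otherwise. For open $uv$, define
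\[
s\setminus uv=(a,F\cup\{uv\}),\qquad s/uv=(a-e_u-e_v,F\cup\{uv\}).
\]
For closed $uv$, put $s/uv=s$. These operations change each $\bar a_v$ and $\pi_{uv}$ by a bounded factor. Let $\pi^s_{uv}=\pi_{uv}$ for open pairs and $\pi^s_{uv}=1$ for closed pairs. Then
\begin{equation}\label{eq:pis}
\sum_v\bar a_v=\tO(L),\qquad\sum_v\bar a_v\pi^s_{uv}=O(\eps L).
\end{equation}

Let $r=(r_{uv}(s))$ be a family of numbers indexed by states and ordered open pairs. For open $uv$, define
\begin{equation}\label{eq:PQ}
Q_{uv}(s)=\frac{a_vr_{uv}(s)}{m-2+a_ua_vr_{uv}(s)},\qquad P_{uv}(s)=B_{uv}(s)=a_uQ_{uv}(s).
\end{equation}
For closed $uv$, put $P_{uv}=Q_{uv}=0$ and $B_{uv}=1$. Given an open pair $ij$ of $s=(a,F)$, write $s_0=s\setminus ij$ and $s_1=s/ij$. We define
\[
(\mathcal Tr)_{ij}(s)=\frac{1-S_0}{1-S_1},
\]
where
\begin{align}
S_0&=\sum_{u,v\notin\{i,j\}}Q_{iu}(s_0)\,Q_{jv}(s_0/iu)\,B_{uv}(s_0/iu/jv),\label{eq:S0}\\
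(m-2)S_1&=a_i+a_j-2+\sum_{u\notin\{i,j\}}a_u\big(B_{iu}(s_1)+B_{ju}(s_1)\big)\nonumber\\
&\quad-\sum_{u\ne j,\ v\ne i}P_{uv}(s_1)\,B_{iu}(s_1/uv)\,B_{jv}(s_1/uv/iu).\label{eq:S1}
\end{align}
If $r=1+\tO(\eps)$, then the denominator in~\eqref{eq:PQ} has order $L+\bar a_u\bar a_v$ by (A2). Thus,
\begin{equation}\label{eq:factors}
Q_{uv}=O(\pi_{uv}/\bar a_u),\qquad P_{uv}=O(\pi_{uv}),\qquad B_{uv}=O(\pi^s_{uv}).
\end{equation}
The terms in $S_0$, and the contributions to $S_1$ of the terms in its single and double sum, are then respectively
\begin{equation}\label{eq:terms}
O\Big(\frac{\bar a_u\bar a_v}{L^2}\pi^s_{uv}\Big),\qquad
O\Big(\frac{\bar a_u}L(\pi^s_{iu}+\pi^s_{ju})\Big),\qquad
O\Big(\frac{\bar a_u\bar a_v}{L^2}\pi^s_{iu}\pi^s_{jv}\Big).
\end{equation}
By~\eqref{eq:pis}, these bounds sum to $\tO(\eps)$.

We call $s$ \emph{integral} if $a$ has nonnegative integer entries with even sum. The \emph{graphs of $s$} are then the simple graphs with degrees $a$ and no edge in $F$. Let $N(s)$ be their number. Call $(s,ij)$ \emph{feasible} if $s$ is integral, $ij$ is open and $a_i,a_j\ge1$.

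\begin{lemma}[Switching identity]\label{lem:switch}
Every integral state has $N(s)>0$. Define
\[
r^*_{ij}(s)=\frac{m-2}{a_ia_j}\,\frac{N(s/ij)}{N(s\setminus ij)}
\]
for feasible $(s,ij)$, and $r^*_{ij}(s)=1$ otherwise. Then $r^*=1+\tO(\eps)$, and $r^*_{ij}(s)=(\mathcal Tr^*)_{ij}(s)$ for feasible $(s,ij)$.
\end{lemma}

\begin{proof}
Given a graph with degrees at most $a$, call a pair \emph{blocked} if it is closed or an edge. At most $a_i+O(1)$ vertices form a blocked pair with $i$. The sum of $a_v$ over these vertices is $O(\sqrt\eps L)$. Indeed, those with $\pi_{iv}\ge\sqrt\eps$ contribute $O(\sqrt\eps L)$ by~\eqref{eq:pis}, and each of the others has $a_v\le\sqrt\eps L/\bar a_i$.

Take a graph that avoids $F$, has degrees at most $a$, and has as many edges as possible. Suppose that its degrees are not $a$. By parity, there are two missing half-edges, at vertices $i$ and $j$, where possibly $i=j$. By maximality, every vertex with a missing half-edge forms a blocked pair with $i$. The degree sum is thus $m-O(\sqrt\eps L)$, so there is an edge $uv$ for which neither $iu$ nor $jv$ is blocked. Replacing $uv$ by $iu$ and $jv$ contradicts maximality. Hence $N(s)>0$.

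With $r=r^*$, the quantities $P_{uv}(s)$ and $B_{uv}(s)$ are the probabilities that $uv$ is an edge, and that it is blocked, in a uniform graph of $s$. Conditioning on the edge $uv$ and deleting it gives a uniform graph of $s/uv$.

Let $(s,ij)$ be feasible. Replacing $uv$ by $iu$ and $jv$ is a bijection between
\begin{itemize}
\item graphs of $s_1$ with an oriented edge $uv$ such that neither $iu$ nor $jv$ is blocked, and
\item graphs of $s_0$ with edges $iu$ and $jv$ such that $uv$ is not blocked.
\end{itemize}
By successive conditioning, the second set has size $N(s_0)a_ia_j(1-S_0)$. For the first set, apply inclusion--exclusion to the $m-2$ oriented edges. Those with $iu$ blocked number
\[
a_i+a_j-2+\sum_{u\notin\{i,j\}}a_uB_{iu}(s_1)
\]
on average, and the analogous formula holds for $jv$. Both pairs are blocked for the $a_i+a_j-2$ oriented edges with $u=j$ or $v=i$. The double sum in~\eqref{eq:S1} counts the remaining oriented edges for which both are blocked. The first set therefore has size $N(s_1)(m-2)(1-S_1)$, which proves the identity.

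We have $S_0\ge0$, and $S_1=O(\sqrt\eps)$ by the first paragraph. Thus, $0<r^*\le2$. This suffices for~\eqref{eq:factors} in integral states. Any term of~\eqref{eq:S0} or~\eqref{eq:S1} that involves an infeasible open pair vanishes, because its first such factor has an endpoint of degree zero. Hence~\eqref{eq:terms} applies and gives $r^*=1+\tO(\eps)$.
\end{proof}

\subsection{Derivatives of the iterates}
Let $r^{(0)}=1$ and $r^{(t+1)}=\mathcal Tr^{(t)}$. By induction and~\eqref{eq:terms}, for each fixed $t$ the iterate $r^{(t)}_{ij}(s)$ is a rational function of $a$, has no pole at our states, and equals $1+\tO(\eps)$. Moreover, for feasible $(s,ij)$,
\begin{equation}\label{eq:approx}
r^{(t)}_{ij}(s)-r^*_{ij}(s)=\tO(\eps^{t+1}).
\end{equation}
To see this, suppose that two families are $1+\tO(\eps)$ and differ by at most $\eta$ on feasible pairs. Terms involving an infeasible open pair vanish for both families. Every other term changes by $O(\eta)$ times its bound in~\eqref{eq:terms}. The images under $\mathcal T$ thus differ by $\tO(\eps\eta)$, and~\eqref{eq:approx} follows by induction.

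Put $\gamma_i=1/L+\sum_{u\ne i}(\pi_{iu}/\bar a_i)^2$. We have $\pi_{iu}/\bar a_i=O(|b_{iu}|+1/L)$ and $n=\tO(L)$. Together with~\eqref{eq:pis}, this gives
\begin{equation}\label{eq:gamma}
\gamma_i=\tO(\beta_i^2+1/L),\qquad\gamma_i=O(1/\bar a_i).
\end{equation}

\begin{lemma}[Derivatives]\label{lem:deriv}
For fixed $t\ge1$ and $ij$ open in $s$,
\begin{align}
\partial_cr^{(t)}_{ij}(s)&=\tO\big((\eps+\pi^s_{ic}+\pi^s_{jc})/L\big)\qquad(c\notin\{i,j\}),\label{eq:dc}\\
\partial_ir^{(t)}_{ij}(s)&=\sum_{u\ne j:\ iu\text{ open}}b_{iu}^2+\tO(\eps\gamma_i+1/L).\label{eq:di}
\end{align}
The analogue of~\eqref{eq:di} holds for $\partial_j$.
\end{lemma}

\begin{proof}
We use induction. About $r=r^{(t-1)}$, we only need that $\partial_cr_{uv}$ is $\tO(\gamma_c)$ for $c\in\{u,v\}$ and $\tO(1/L)$ otherwise. This is trivial for $r^{(0)}$, and follows from the lemma for later iterates. By~\eqref{eq:PQ} and~\eqref{eq:gamma}, applying $\partial_c$ then multiplies each bound in~\eqref{eq:factors} by $\tO(1/\bar a_c)$ if $c\in\{u,v\}$, and by $\tO(1/L)$ otherwise. Also,
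\[
\partial_cr^{(t)}_{ij}=(1+\tO(\eps))\,\partial_cS_1-(1+\tO(\eps))\,\partial_cS_0.
\]

Let $c\notin\{i,j\}$. The derivatives of $(a_i+a_j-2)/(m-2)$ and of all terms with $c\notin\{u,v\}$ sum to $\tO(\eps/L)$. In the double sums, the bounds~\eqref{eq:terms} for the terms with $c\in\{u,v\}$ sum to $O(\eps\bar a_c/L)$. These terms thus also contribute $\tO(\eps/L)$. The term $u=c$ of the single sum contributes $\tO((\pi^s_{ic}+\pi^s_{jc})/L)$. This proves~\eqref{eq:dc}.

Now let $c=i$. For open $iu$, differentiating~\eqref{eq:PQ} gives the sharper estimates
\begin{align*}
\partial_iQ_{iu}&=-Q_{iu}^2+\tO(\gamma_i\bar a_u/L),\\
\frac{a_u}{m-2}\,\partial_iB_{iu}&=(1+\tO(\eps))\,b_{iu}^2+\tO(\gamma_i\bar a_u\pi_{iu}/L),\\
\partial_iB_{iu}&=\tO\big(L\bar a_u(L+\bar a_i\bar a_u)^{-2}+\gamma_i\pi_{iu}\big).
\end{align*}
Passing from $s$ to $s_1$ multiplies $b_{iu}$ by $1+O(\eps)$ for $u\notin\{i,j\}$. By the second estimate and~\eqref{eq:pis}, differentiating the factors $B_{iu}$ in the single sum therefore produces the right-hand side of~\eqref{eq:di}. The other two estimates show that
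\[
\sum_u|\partial_iQ_{iu}|+\sum_u\frac{\bar a_u}L|\partial_iB_{iu}|=\tO(\gamma_i).
\]
In both double sums, summing the remaining factors over $v$ gains a factor $O(\eps)$. Differentiating $Q_{iu}$ or $B_{iu}$ there thus contributes $\tO(\eps\gamma_i)$.

The only other nonconstant factor with endpoint $i$ is $P_{iv}$, from the terms with $u=i$ in~\eqref{eq:S1}. It contributes $\tO(\eps/L)$. The derivative of $(a_i+a_j-2)/(m-2)$ is $O(1/L)$, and all remaining derivatives sum to $\tO(\eps/L)$. This proves~\eqref{eq:di}. The argument for $\partial_j$ is the same, with the roles of $u$ and $v$ exchanged in the double sums.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Graphicality follows from Lemma~\ref{lem:switch}. Fix $t=\lceil3/\delta\rceil$, so that the error in~\eqref{eq:approx} is $\tO(\eps/L)$. For $u\ne o$, define
\[
T_u(a)=\log\frac{(m-1)r}{m-2+a_ur},\qquad r=r^{(t)}_{uo}(a,\emptyset).
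\]
Suppose that $(a,\emptyset)$ is integral, with $a_o=1$ and $a_u\ge1$. Then $N(a-e_u-e_o)/N(a)$ is the probability that the leaf $o$ is attached to $u$. Hence
\begin{equation}\label{eq:T}
\log\sigma(a)-\log\sigma(a-e_u-e_o)=-T_u(a)+\tO(\eps/L).
\end{equation}
We have $T_u=\tO(\eps)$. By Lemma~\ref{lem:deriv} and $\pi_{oc}=O(\eps)$,
\begin{equation}\label{eq:dT}
\partial_cT_u=\tO((\eps+\pi_{uc})/L)\quad(c\ne u,o),\qquad
\partial_uT_u=\sum_{v\ne u}b_{uv}^2+\tO(\eps\gamma_u+1/L).
\end{equation}

For $a\in\mathbb C^n$ and $0\le l\le3$, let $a^l$ be the vector $a$ with entry one at the first $l$ of the vertices $o,o',o''$, and entry zero at the others. Define
\[
\Phi_i(a)=T_i\big((a+e_i)^1\big)-\tfrac12T_{o'}(a^2).
\]
Parts (ii) and (iii) follow from~\eqref{eq:dT} and~\eqref{eq:gamma}, since $\pi_{o'c}=O(\eps)$.

For $d$ with odd sum, put $\psi_0(d)=\log\sigma(d^1)+\tfrac12T_{o'}(d^2)$. If $d$ has even sum, then~\eqref{eq:T} gives
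\[
\psi_0(d+e_i)-\psi_0(d)=-T_i\big((d+e_i)^1\big)+\tfrac12T_{o'}\big((d+e_i)^2\big)+\tO(\eps/L).
\]
If $d$ has odd sum, compare both $d+e_i$ and $d^1$ with $(d+e_i)^2$. As $\sigma$ is a symmetric function, \eqref{eq:T} gives
\[
\psi_0(d+e_i)-\psi_0(d)=-T_i\big((d+e_i)^2\big)+T_{o'}\big((d+e_i)^2\big)-\tfrac12T_{o'}(d^2)+\tO(\eps/L).
\]
By~\eqref{eq:dT}, both $\partial_{o'}T_i$ and $\partial_iT_{o'}$ are $\tO(\eps/L)$. Each of the two right-hand sides is therefore $-\Phi_i(d)+\tO(\eps/L)$, which proves (i).
\end{proof}

\section{Proofs of Theorems~\ref{thm:iid} and~\ref{thm:threshold}}\label{sec:others}
\begin{proof}[Proof of Theorem~\ref{thm:iid}]
(i) Jensen's inequality gives $\E W^{1+\eta}<\infty$. By the strong law of large numbers and~\eqref{eq:J}, almost every realization of $w=(W_1,\dots,W_n)$ satisfies Assumption~\ref{ass}, with a fixed $\delta$. We apply Theorem~\ref{thm:main} to each realization, and take $x=w$ for the finitely many $n$ at which its conclusion on the weights is not yet available. The choice of the weights can be made measurable by first rounding the logarithms of the positive $W_i$ to multiples of $n^{-3}$. This changes the law of the degrees by $o(1)$ in total variation.

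Given $w$, the Poisson degrees are graphical with probability $1/2+o(1)$. Thus, $\URG_n(D)$ is within total variation distance $o(1)$ of the average of $\URG(w)$ over $w$. The bound on the distance follows by convexity and dominated convergence.

Now suppose that a sequence of events has vanishing probability in one of the averaged models. Every subsequence has a further subsequence along which their conditional probabilities given $w$ vanish almost surely. By Theorem~\ref{thm:main}, the same then holds in the other model. Dominated convergence proves contiguity.

(ii) An i.i.d.\ degree sequence $d$ almost surely satisfies Assumption~\ref{ass} with $w=d$. It is then admissible, and by Proposition~\ref{prop} it is graphical whenever its sum is even. The conditioning event thus has probability bounded away from zero. Hence, for some $\eta_n\to0$, the graph $\URG_n(D)$ has the following property w.h.p.: it has at most $n\E D$ edges, its degrees are at most $\eta_nn$, and its empirical degree distribution is within total variation distance $\eta_n$ of the law of $D$.

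Suppose that the claim fails. Then, along a subsequence, there are deterministic weights for which the inhomogeneous random graph has this property with probability bounded away from zero. By Chebyshev's inequality, it has $O(n)$ edges in expectation, and its expected degrees are uniformly $o(n)$.

Let vertex 1 have the largest weight. By the Barbour--Hall bound~\cite{bh}, the degree of a vertex $i\ne1$ is within total variation distance $\sum_jp_{ij}^2/\sum_jp_{ij}\le p_{i1}$ of a Poisson variable. These errors sum to $o(n)$. By the Efron--Stein inequality, the number of vertices of any given degree has variance $O(n)$. The law of $D$ is therefore a limit of mixed Poisson laws with bounded means. A subsequential limit of their mixing measures shows that $D$ is mixed Poisson, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Assumption~\ref{ass} holds by~\eqref{eq:J}. Put $t=n^{(\tau-2)/(\tau-1)}$ and $k=n^{3-\tau}$. Then
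\begin{equation}\label{eq:exponent}
k/t^2=n^{(1+2\tau-\tau^2)/(\tau-1)},
\end{equation}
and the exponent changes sign at $\tau=1+\sqrt2$.

(i) In the proof of Lemma~\ref{lem:cancel}, use the point mass of Step 1 for every vertex. The estimate~\eqref{eq:small} remains valid, and gives $t_i=\tO(h_i+w_i/n)$, where
\[
h_i=\frac1{w_i}\sum_j\min\Big(1,\frac{w_iw_j}n\Big)^2=
\begin{cases}O(w_i/t^2)&w_i\le t,\\O((w_i/n)^{\tau-2})&w_i>t.\end{cases}
\]
There are $O(ny^{1-\tau})$ vertices with $w_i\in[y,2y]$. Their contribution to $\sum_ih_i^2$ is $O(ny^{3-\tau}/t^4)$ for $y\le t$, and $O(n^{5-2\tau}y^{\tau-3})$ for $y\ge t$. Summing over dyadic $y$ gives $\sum_ih_i^2=O(k/t^2)$. By~\eqref{eq:exponent}, our bound on $\sum_it_i^2$ tends to zero polynomially. This replaces~\eqref{eq:ti}, and the rest of the proof of Theorem~\ref{thm:main} is unchanged.

(ii) Let $S=\{i:k\le i\le2k\}$, so that $w_i=\Theta(t)$ for $i\in S$. Let $m_i=O(t)$ be the expected degree of $i\in S$ in $\IRG(x)$. For a graph with degrees $d$, consider
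\[
T=\sum_{i\in S}\big((d_i-m_i)^2-d_i\big).
\]
In $\IRG(x)$ we have $\E T=-\sum_{i\in S}\sum_jp_{ij}^2\le-ck$ for some $c>0$, because $x_ix_1=\Theta(n)$ for $i\in S$. Raising $d_i$ by one changes its summand by $2(d_i-m_i)$. The Efron--Stein inequality thus bounds the variance of $T$ by $O(kt^2)$.

For independent Poisson degrees, $T$ has mean $\Delta=\sum_{i\in S}(w_i-m_i)^2\ge0$ and variance $O(kt^2+t\Delta)$. By~\eqref{eq:exponent}, $t^2=o(k)$, so both variances are $o((k+\Delta)^2)$. Comparing $T$ with the midpoint of the two means therefore identifies the model w.h.p. This remains true after conditioning the Poisson degrees to be graphical, an event of probability $1/2+o(1)$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:weak} and~\ref{lem:moment}}\label{app}
\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Let $X_i'$ be an independent copy of $X_i$. If $f$ is $z$-Lipschitz, then Jensen's inequality, symmetry and the tail bound give
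\begin{equation}\label{eq:subg}
\E\me^{f(X_i)-\E f(X_i)}\le\E\cosh\big(z|X_i-X_i'|\big)\le\me^{Cz^2\ell_i^2}
\end{equation}
for an absolute constant $C$.

Put $s_i^2=\sum_{j\ne i}\ell_j^2c_{ij}^2$ and $S=\sum_i\ell_i^2s_i^2\le L^{-\delta/2}$. The variable $\nabla_iU(k,X_{-i})$ is $c_{ij}$-Lipschitz in $X_j$. Applying~\eqref{eq:subg} to one coordinate at a time shows that it is subgaussian around its mean, with variance parameter $O(s_i^2)$. There are at most $nL$ pairs $(i,k)$. By a union bound, w.h.p.\ each of these variables is within $s_i\log L$ of its mean. This event defines the set in case (ii). In both cases, it follows that for all $i$ and $k$,
\[
\E\exp\Big(\frac{(\nabla_i\chi(k,X_{-i}))^2}{4s_i^2\log^2L}\Big)\le2.
\]

Let $Z_i=\max_k\big|\E[\nabla_i\chi(k,X_{-i})\mid X_1,\dots,X_{i-1}]\big|$. Jensen's inequality and summation over $k$ give
\[
\E\exp\big(Z_i^2/(4s_i^2\log^2L)\big)\le2L.
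\]
The $i$th increment of the Doob martingale of $\chi$ is a $Z_i$-Lipschitz function of $X_i$. For fixed real $p$, \eqref{eq:subg} therefore shows that
\[
\E\exp\Big(2p(\chi-\E\chi)-4Cp^2\sum_i\ell_i^2Z_i^2\Big)\le1.
\]
Put $\theta=16Cp^2S\log^2L=o(1/\log L)$. By the Cauchy--Schwarz and Jensen inequalities,
\[
1\le\big(\E\me^{p(\chi-\E\chi)}\big)^2
\le\E\exp\Big(4Cp^2\sum_i\ell_i^2Z_i^2\Big)
\le\sum_i\frac{\ell_i^2s_i^2}S\,\E\exp\Big(\frac{\theta Z_i^2}{4s_i^2\log^2L}\Big)
\le(2L)^\theta\to1.
\]
Thus, all moments of $\me^{\chi-\E\chi}$ tend to one, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
The variables $Y$ have mean zero and variance one, and $\E\me^{|Y|/2}$ is uniformly bounded. The closure of the set of their laws is therefore compact, and the cumulants are continuous on it. Log-concavity is preserved by convolution and by weak limits. Each law in the closure is thus log-concave with variance one, and so has infinite support.

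For such a law, $(Y,Y^2,\dots,Y^R)$ is not supported on an affine hyperplane. Its mean consequently lies in the interior of the convex hull of the curve $\{(y,y^2,\dots,y^R):y\in\mathbb R\}$. It then lies in the interior of the convex hull of finitely many points of this curve. The first $R$ moments and the first $R$ cumulants are continuous functions of each other. Hence a whole neighborhood of the cumulant vector is realized by laws on one finite set. Finitely many such neighborhoods cover the compact set of cumulant vectors, which yields $A$ and $\kappa$.
\end{proof}

\end{document}
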